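# A maximum-principle proof of the Schauder estimates for Kimura operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Pop's local Schauder estimates, of all orders, for generalized Kimura operators. We also prove her theorems on existence and on smoothness up to the boundary for continuous initial data. No result on degenerate equations is quoted. After a square-root substitution, the classical Schauder estimate controls everything except the Hölder norms of the normal derivatives. We bound these one face at a time, by comparing a second difference of the solution with an explicit barrier.

## 1. Introduction

### 1.1 Setting

Let $S=[0,\infty)^n\times\mathbb R^m$, with points $z=(x,y)$, and let $d=n+m\ge1$. The index $i$ runs over $1,\dots,n$, and $p,q$ run over $1,\dots,d$. We write $u_p=\partial_pu$. Fix $T>0$ and $\alpha\in(0,1)$, and put $\gamma=\alpha/2$.

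We use a smooth version of the weight $\min(\sqrt x,1)$. Fix a smooth, even, convex function $\chi$ with $\chi(s)=s^2/4$ for $|s|\le2$ and $\chi''(s)=0$ for $|s|\ge3$. Let $\sigma$ be the inverse of $\chi|_{[0,\infty)}$, and put $\omega=\chi'\circ\sigma$ and $\mu=\omega^2$. Then
$$\sigma(x)=2\sqrt x,\qquad \omega(x)=\sqrt x,\qquad \mu(x)=x\qquad(0\le x\le1).$$
The function $\sigma$ is concave, $\sigma'=1/\omega$, and $\omega$ is nondecreasing and eventually constant. Put $\omega_i=\omega(x_i)$, $\mu_i=\mu(x_i)$ and $\mu_i'=\mu'(x_i)$. For $p>n$ put $\omega_p=\mu_p=1$ and $\mu_p'=0$.

**Spaces.** Write $|f|_0$ for the supremum norm, and $[f]_\alpha$ for the $\alpha$-Hölder seminorm in the distance
$$\rho=|t-t'|^{1/2}+\sum_i|\sigma(x_i)-\sigma(x_i')|+|y-y'|.$$
Define $Y$ and $X$ by the norms
$$\|f\|_Y=|f|_0+[f]_\alpha,\qquad
\|u\|_X=\|u\|_Y+\|u_t\|_Y+\sum_p\|u_p\|_Y+\sum_{p,q}\|\omega_p\omega_qu_{pq}\|_Y .$$
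Derivatives are taken in the interior, and the displayed quantities are extended to the boundary by continuity.

The norms of $Y^k$ and $X^k$ are the sums of the $Y$-norms, respectively $X$-norms, of $\partial_t^j\partial_z^\beta u$ over $2j+|\beta|\le k$. These are the spaces $C^{k,\alpha}_{WF}$ and $C^{k,2+\alpha}_{WF}$ of [P]. The domain is $[0,T]\times S$ unless another is indicated. Functions of $z$ alone are regarded as constant in $t$.

The space $Y$ is an algebra. It contains the $\omega_p$, and it contains all bounded Lipschitz functions because $|z-z'|\le C\rho$. Since $\sigma$ is concave, translation by a vector with nonnegative entries does not increase $\rho$.

**Operators.** Let
$$L=\sum_ia_i\mu_i\partial_i^2+\sum_{p,q}c_{pq}\mu_p\mu_q\partial_p\partial_q+\sum_pb_p\partial_p,\qquad P=\partial_t-L, \tag{1}$$
where the coefficients depend on $z$ and $c_{pq}=c_{qp}$. With $a_p=0$ for $p>n$, this reads
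$$L=\sum_{p,q}A_{pq}\,\omega_p\omega_q\partial_p\partial_q+\sum_pb_p\partial_p,\qquad A_{pq}=\delta_{pq}a_p+c_{pq}\omega_p\omega_q. \tag{2}$$
We call $L$ *admissible of order $k$*, with constants $\delta,K>0$, if:

- **(H1)** the coefficients $a_i,c_{pq},b_p$ have $Y^k$-norm at most $K$;
- **(H2)** $A(z)\ge\delta\,\mathrm{Id}$ on $S$;
- **(H3)** $b_i\ge0$ on $\{x_i=0\}$.

### 1.2 Results

Let $B_r=\{z\in S:|z-z^0|\le r\}$, where $z^0\in S$ is arbitrary.

**Theorem 1.** *Let $L$ be admissible of order $k\geq0$. Let $0<r<R$, $Q=[t_1,T]\times B_r$, $Q'=[t_0,T]\times B_R$, and $u\in X^k(Q')$.*

*(i) If $0\le t_0<t_1<T$, then*
$$\|u\|_{X^k(Q)}\le C\Big(\|Pu\|_{Y^k(Q')}+\sup_{Q'}|u|\Big).$$

*(ii) If $t_0=t_1=0$, the same holds with $\|u(0,\cdot)\|_{X^k(B_R)}$ added inside the parentheses.*

*The constant depends only on $\alpha,k,\delta,K,n,m,r,R,t_0,t_1,T$.*

**Theorem 2.** *Let $L$ be admissible of order $k$ and let $g\in Y^k$. Consider the problem $Pu=g$, $u(0,\cdot)=f$.*

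*(a) If $f\in X^k$, there is a unique solution $u\in X^k$, and $\|u\|_{X^k}\le C(\|g\|_{Y^k}+\|f\|_{X^k})$.*

*(b) If $f$ is bounded and continuous, there is a unique bounded continuous solution that is locally in $X$ on $(0,T]\times S$. For $0<t_1<T$ it satisfies*
$$\|u\|_{X^k([t_1,T]\times S)}\le C(\|g\|_{Y^k}+|f|_0).$$
*If the hypotheses on $L$ and $g$ hold for all $k$, then $u\in C^\infty((0,T]\times S)$.*

*The constants depend only on $\alpha,k,\delta,K,n,m,T$ and, in (b), on $t_1$.*

Theorem 1(i) contains Pop's main theorem [P, Theorem 1.1]. Theorems 1(ii), 2(a) and 2(b) contain her Theorems 1.2, 1.4 and 1.5.

The appendix compares the two sets of hypotheses. The ellipticity condition printed in [P] leaves the positivity of the normal diffusion coefficients implicit. We show there that the estimate is false if this positivity is dropped.

### 1.3 Previous work

Schauder theory for this degeneracy along a single smooth boundary was developed by Daskalopoulos and Hamilton [DH], among others; see also [FP]. On an orthant, Bass and Perkins [BP] proved weighted Hölder estimates using squared Bessel processes.

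Epstein and Mazzeo [EM] built the theory in the spaces above, for smooth coefficients on compact manifolds with corners. Their monograph estimates the explicit heat kernels of the model operators. It then constructs a parametrix by induction on the codimension of the corners.

Pop [P] proved the results of §1.2, with $R=2r$ and $r$ small in Theorem 1. Hers is the only proof of the full statement that I know. It takes the global Schauder theorem [EM, Theorem 10.0.2] as input. To this it adds a family of interpolation inequalities for the weighted spaces, freezing of coefficients and a cutoff iteration. Existence requires a further parametrix.

More recent work treats related divergence-form equations by blow-up and Liouville theorems. See [AFV] for parabolic equations degenerating on one hyperplane, and [CFPV] for elliptic $C^{1,\alpha}$ estimates at corners. The weights there have constant exponents greater than $-1$, which corresponds to strictly positive normal drift. Those results do not contain Theorem 1.

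### 1.4 What is new

The contribution is the proof. Its core is three elementary lemmas in §3, which reduce the degenerate estimate to the uniformly parabolic one.

- These lemmas replace the Epstein–Mazzeo theorem. No degenerate heat kernel or semigroup appears.
- Each face is treated separately. Corners and zeros of $b_i$ need no additional argument.
- The only interpolation inequality needed follows directly from the classical one.
- Existence follows by deforming to the ordinary heat equation, without a parametrix.

Several ingredients are borrowed. The square-root substitution is classical. Treating increments as new variables in a maximum principle is Brandt's method [B]. Identity (7) below is the analytic form of the additivity of squared Bessel processes [SW]. The cutoff iteration is Krylov's [K, Theorem 8.11.1], as in [P]. The fact that differentiation increases the normal drift is familiar from [DH, EM].

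### 1.5 The classical results used

Let $\|\cdot\|_\alpha$ and $\|\cdot\|_{2+\alpha}$ be the usual parabolic Hölder norms on $[0,T]\times\mathbb R^d$, and suppose $\|U\|_{2+\alpha}<\infty$. We use two textbook facts; see [K, Chapters 8–9] or [LSU, Chapters II and IV].

**(S)** If $\hat A$ is symmetric, $\hat A\ge\delta\,\mathrm{Id}$, $\|\hat A\|_\alpha\le K$ and $U(0,\cdot)=0$, then
$$\|U\|_{2+\alpha}\le C(\alpha,\delta,K,d,T)\,\Big\|U_t-\sum\hat A_{pq}U_{pq}\Big\|_\alpha .$$

**(I)** There are $N=N(\alpha)>0$ and $C=C(\alpha,d,T)$ such that, for $0<\varepsilon\le1$,
$$\|U\|_\alpha+\|DU\|_\alpha+|D^2U|_0\le\varepsilon\|U\|_{2+\alpha}+C\varepsilon^{-N}|U|_0 .$$

## 2. Unfolding

The *unfolding* of $u$ is the function on $[0,T]\times\mathbb R^d$ given by
$$U(t,s)=u\big(t,\chi(s_1),\dots,\chi(s_n),s_{n+1},\dots,s_d\big).$$
It is even in each $s_i$. Where all $s_i>0$, the chain rule gives
$$U_t=u_t,\qquad U_p=\omega_pu_p,\qquad U_{pq}=\omega_p\omega_qu_{pq}+\tfrac12\delta_{pq}\mu_p'u_p. \tag{3}$$
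We collect the lower-order terms in
$$\ell(u)=\|u\|_Y+\sum_p\|\omega_pu_p\|_Y+\sum_p|u_p|_0+\sum_{p,q}|\omega_p\omega_qu_{pq}|_0 .$$

**Lemma 1.** *Let $u\in X$.*

*(a) For every $i$ and $q$, we have $\omega_i\omega_qu_{iq}=0$ on $\{x_i=0\}$.*

*(b) The norm $\|u\|_X$ is comparable to $\|U\|_{2+\alpha}+\sum_i\|u_i\|_Y$.*

*(c) For $0<\varepsilon\le1$, we have $\ell(u)\le\varepsilon\|u\|_X+C\varepsilon^{-N}|u|_0$.*

*(d) If $L$ is admissible and $u(t,\cdot)$ has a local maximum at $z\in S$, then $Lu(t,z)\le0$.*

*Proof.* (a) If $x_iu_{ii}$ had a nonzero limit as $x_i\to0$, then $u_i$ would grow logarithmically, whereas it is bounded.

For $q\ne i$, integrate $\omega_i\omega_qu_{iq}=\partial_{s_q}(\omega_iu_i)$ over a segment in the $s_q$-direction and let $x_i\to0$. The integral tends to zero, because $\omega_iu_i$ does. The segment is arbitrary, so the continuous boundary value vanishes.

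(b) Among the derivatives in (3), those odd in $s_i$ are $U_i$ and $U_{iq}$ with $q\ne i$. By (3) and (a), they vanish on $\{s_i=0\}$. Hence all the derivatives in (3) match continuously across the hyperplanes, and $\|U\|_{2+\alpha}\le C\|u\|_X$. Solving (3) for $\omega_p\omega_qu_{pq}$ gives the reverse bound.

(c) Since $U_i=0$ on $\{s_i=0\}$, the function $u_i=U_i/\chi'(s_i)$ satisfies $|u_i|_0\le2|U_{ii}|_0+|U_i|_0$. By (3), $\ell(u)$ is therefore at most a constant times the left side of (I). Apply (I) and (b).

(d) Let $J=\{i:x_i=0\}$. For $i\in J$ we have $u_i\le0$. The function $U(t,\cdot)$ has a local maximum at the corresponding point, so $D^2U\le0$ there, and $u_p=0$ for $p\notin J$. By (a) and (3),
$$Lu=\sum_{p,q\notin J}A_{pq}U_{pq}+\sum_{i\in J}b_iu_i\le0.\qquad\blacksquare$$

Part (d) is local, so it holds for functions that are only locally in $X$. We shall also use the product rule, for smooth $\eta(t,z)$:
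$$P(\eta u)=\eta Pu+uP\eta-2\sum_{p,q}A_{pq}(\omega_p\eta_p)(\omega_qu_q). \tag{4}$$
The last two terms have $Y$-norm at most $C\|\eta\|_{C^3}\,\ell(u)$.

## 3. The normal derivative

In this section $L$ is admissible of order $0$. Fix one face, say $\{x_1=0\}$. Write $x=x_1$ and $z=(x,z')$, and set
$$\Delta_hf(t,x,z')=f(t,x+h,z')-f(t,x,z'),\qquad \langle f\rangle=\sup_{h>0}h^{-\gamma}|\Delta_hf|_0 .$$
For $h\le1$ we have $\sigma(x+h)-\sigma(x)\le2\sqrt h$. Using the supremum norm for $h>1$, we get
$$\langle f\rangle\le2\|f\|_Y. \tag{5}$$

Let $L^0$ be the operator (2) with $A_{pq}$ and $b_p$ evaluated at $(0,z')$. Since $A_{1q}(0,z')=0$ for $q\ne1$,
$$L^0=a(z')\mu(x)\partial_x^2+b(z')\partial_x+L',\qquad a\ge\delta,\quad b\ge0, \tag{6}$$
where $L'$ involves only the variables $z'$. The operator $L^0$ is again admissible.

The next lemma is the main step.

**Lemma 2.** *Let $w\in X$ have compact support, and vanish for $x\ge1$ and for $t=0$. Then*
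$$\langle w_x\rangle\le C(\alpha,\delta)\,\langle(\partial_t-L^0)w\rangle .$$

*Proof.* Put $G=(\partial_t-L^0)w$. For $h_1,h_2\ge0$ put
$$W(t,z,h_1,h_2)=\Delta_{h_1}\Delta_{h_2}w(t,z).$$
For fixed $h_1,h_2$ this function lies in $X$. Indeed, forward translations do not increase $\rho$, and $\omega(x)/\omega(x+h)\in Y$ for each $h>0$. Also, $W$ is $C^2$ in $(h_1,h_2)$ where both are positive.

Writing out the four terms of the second difference shows that
$$\Delta_{h_1}\Delta_{h_2}(xw_{xx})=xW_{xx}+\Lambda W,\qquad \Lambda=h_1\partial_{h_1}^2+h_2\partial_{h_2}^2. \tag{7}$$
Both $w$ and $W$ vanish for $x\ge1$, so we may replace $\mu(x)$ by $x$ in (6). The other terms of $L^0$ commute with $\Delta_h$. Therefore, for $h_1,h_2>0$,
$$W_t-L^0W-a\Lambda W=\Delta_{h_1}\Delta_{h_2}G\le2\langle G\rangle\min(h_1,h_2)^\gamma. \tag{8}$$
By continuity this holds for all $z\in S$.

The barrier is
$$\Phi=h_1h_2H^{1-1/\gamma},\qquad H=h_1^\gamma+h_2^\gamma,$$
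with $\Phi(0,0)=0$. It satisfies
$$2^{1-1/\gamma}\min(h_1,h_2)\max(h_1,h_2)^\gamma\le\Phi\le h_1h_2^\gamma. \tag{9}$$
Differentiation gives $\partial_{h_1}\Phi=h_2H^{-1/\gamma}(\gamma h_1^\gamma+h_2^\gamma)$, and then
$$h_1\partial_{h_1}^2\Phi=h_1^\gamma h_2H^{-1/\gamma}\Big(\gamma^2-\frac{\gamma h_1^\gamma+h_2^\gamma}{H}\Big)\le-\gamma(1-\gamma)\,h_1^\gamma h_2H^{-1/\gamma}.$$
If $h_1\le h_2$, then $h_2H^{-1/\gamma}\ge2^{-1/\gamma}$. By symmetry,
$$-\Lambda\Phi\ge c_0\min(h_1,h_2)^\gamma,\qquad c_0=\gamma(1-\gamma)2^{-1/\gamma}. \tag{10}$$

Take any $M>2\langle G\rangle/(c_0\delta)$. We claim that $W\le M\Phi$.

The function $W$ vanishes when $t=0$, when $h_1h_2=0$, and when $z$ is outside a fixed compact set. Moreover $|W|\le2|w_x|_0\min(h_1,h_2)$, so (9) gives the claim when $\max(h_1,h_2)$ is large. If the claim fails, $W-M\Phi$ therefore attains a positive maximum at a point with $t,h_1,h_2>0$.

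At that point $W_t\ge0$ and $\Lambda W\le M\Lambda\Phi$. Since $\Phi$ does not depend on $z$, Lemma 1(d) gives $L^0W\le0$. By (10), the left side of (8) is at least $\delta Mc_0\min(h_1,h_2)^\gamma$. This contradicts the choice of $M$.

The same argument applies to $-w$, so $|W|\le Mh_1h_2^\gamma$. Divide by $h_1$ and let $h_1\to0$. This gives $\langle w_x\rangle\le M$, and hence $\langle w_x\rangle\le2\langle G\rangle/(c_0\delta)$. ∎

The seminorm $\langle\cdot\rangle$ sees only one direction. For normal derivatives, it nevertheless controls the full seminorm up to a small error.

**Lemma 3.** *If $w\in X$ vanishes for $x\ge1$, and $0<\theta\le1$, then*
$$[w_x]_\alpha\le2\theta^{-\alpha}\langle w_x\rangle+C\theta^{1-\alpha}\|w\|_X .$$

*Proof.* Put $v=w_x$ and $E=\|w\|_X$. Lemma 1(a) and Hölder continuity give $|\omega_1\omega_qv_q|\le CEx^\gamma$. Hence
$$|\omega_qv_q|\le CEx^{\gamma-1/2}\qquad(q=1,\dots,d).$$
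Consider the average
$$v^h=h^{-1}\Delta_hw=\frac1h\int_0^hv(t,x+\tau,z')\,d\tau .$$
It satisfies
$$|v-v^h|\le\langle v\rangle h^\gamma,\qquad |\omega_q\partial_qv^h|\le CEh^{\gamma-1/2},\qquad |\partial_tv^h|\le CEh^{\gamma-1}.$$
For the second bound, use $(x+\tau)^{\gamma-1/2}\le\tau^{\gamma-1/2}$ and, when $q=1$, also $\omega(x)\le\omega(x+\tau)$. The third bound is (5) applied to $w_t$.

Since $\omega_q\partial_q=\partial_{s_q}$, the values of $v$ at two points at distance $\rho$ differ by at most
$$2\langle v\rangle h^\gamma+CE\big(\rho h^{\gamma-1/2}+\rho^2h^{\gamma-1}\big).$$
Take $h=(\rho/\theta)^2$. ∎

Finally, the error in replacing $L$ by $L^0$ is of lower order in this seminorm.

**Lemma 4.** *If $w\in X$ and $0<\theta\le1$, then*
$$\langle(L-L^0)w\rangle\le C\big(\theta\|w\|_X+\theta^{-1}\ell(w)\big).$$

*Proof.* By (2), $(L-L^0)w$ is a sum of products $\varphi f$. Here $f$ is $w_p$ or $\omega_p\omega_qw_{pq}$, while $\|\varphi\|_Y\le C$ and $\varphi=0$ on $\{x=0\}$. Thus $|\varphi|\le C\omega(x)^\alpha$.

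Concavity gives $\sigma(x+h)-\sigma(x)\le h/\omega(x)$ for $x>0$. The powers of $\omega$ cancel, so $|\varphi\,\Delta_hf|\le Ch^\alpha[f]_\alpha$. Applying (5) to $\varphi$, we obtain
$$h^{-\gamma}|\Delta_h(\varphi f)|\le C|f|_0+Ch^\gamma[f]_\alpha .$$
Use this when $h^\gamma\le\theta$. When $h^\gamma>\theta$, the left side is at most $C\theta^{-1}|f|_0$. ∎

## 4. Proof of Theorem 1

### Step 1. Functions of compact support

We show that every compactly supported $u\in X$ satisfies
$$\|u\|_X\le C\big(\|Pu\|_Y+\|u(0,\cdot)\|_X+|u|_0\big). \tag{11}$$
Subtracting $u(0,\cdot)$, we may assume $u(0,\cdot)=0$. Put $E=\|u\|_X$ and $F=\|Pu\|_Y+\ell(u)$.

Define $\hat A$ on $\mathbb R^d$ by the formula for $A$ in (2), unfolding $a_p$ and $c_{pq}$ and replacing $\omega_i$ by the odd function $\chi'(s_i)$. Then $\|\hat A\|_\alpha\le C$. Also $\hat A\ge\delta\,\mathrm{Id}$, because a reflection conjugates $\hat A$ by a diagonal matrix of signs.

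By (3) and parity, $U_t-\sum\hat A_{pq}U_{pq}$ is the unfolding of
$$Pu+\sum_p\big(b_p-\tfrac12A_{pp}\mu_p'\big)u_p .$$
Hence (S) and Lemma 1(b) give
$$E\le CF+C\sum_i[u_i]_\alpha. \tag{12}$$

Fix $i$ and write $x=x_i$. Let $w=\zeta(x)u$, where $\zeta$ is smooth, equals $1$ on $[0,\frac12]$ and vanishes on $[1,\infty)$. By the product rule and (4),
$$\|w\|_X\le CE,\qquad \|Pw\|_Y+\ell(w)\le CF.$$
The difference $u_x-w_x=\frac{1-\zeta}{\omega}\,(\omega u_x)-\zeta'u$ also has $Y$-norm at most $CF$.

Since $(\partial_t-L^0)w=Pw+(L-L^0)w$, Lemmas 2 and 4 and (5) give
$$\langle w_x\rangle\le C(\theta E+\theta^{-1}F).$$
Lemma 3 then gives
$$[u_i]_\alpha\le C\theta^{1-\alpha}E+C\theta^{-1-\alpha}F.$$
Insert this in (12) and fix $\theta$ small, to get $E\le CF$. Absorbing $\ell(u)$ by Lemma 1(c) proves (11).

### Step 2. The case $k=0$

From now on, $F$ denotes the expression in parentheses in Theorem 1, including the initial term in case (ii). Let
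$$Q_j=\big[t_0+2^{-j}(t_1-t_0),\,T\big]\times B_{R-2^{-j}(R-r)},\qquad j\ge0,$$
so that $Q=Q_0\subset Q_1\subset\dots\subset Q'$. Choose smooth functions $0\le\eta^{(j)}\le1$ on $[0,T]\times S$ that equal $1$ on $Q_j$, vanish outside $Q_{j+1}$, and satisfy $\|\eta^{(j)}\|_{C^3}\le C8^j$. Put
$$u^{(j)}=\eta^{(j)}u,\qquad E_j=\|u^{(j)}\|_X\le C8^j\|u\|_{X(Q')}.$$

In case (i), $u^{(j)}(0,\cdot)=0$. In both cases $u=u^{(j+1)}$ on $Q_{j+1}$. Hence (11) and (4) give, with $C_1\geq1$,
$$E_j\le C_18^j\big(F+\ell(u^{(j+1)})\big).$$
Put $\kappa=8^{-N-2}$ and apply Lemma 1(c) with $\varepsilon=\kappa/(C_18^j)$. Then
$$E_j\le\kappa E_{j+1}+C8^{(N+1)j}F.$$
Iteration gives $E_0\le\kappa^jE_j+CF\sum_{l<j}8^{-l}$. Since $\kappa^jE_j\to0$, we obtain $\|u\|_{X(Q)}\le E_0\le CF$.

### Step 3. Induction on $k$

Differentiating (1) gives
$$\partial_p(Lu)=L^{[p]}u_p+L_pu,\qquad L^{[p]}=L+\mu_p'\Big(a_p\partial_p+2\sum_qc_{pq}\mu_q\partial_q\Big). \tag{13}$$
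Here $L_p$ is the operator (1) with the coefficients $a,c,b$ replaced by their derivatives in $z_p$. This has two consequences.

First, every operator of the form (1) that satisfies (H1) obeys, on each of our domains,
$$\|Lu\|_{Y^k}\le C\|u\|_{X^k}. \tag{14}$$
This is clear for $k=0$. It follows for all $k$ by induction, from (13) and $\partial_tL=L\partial_t$.

Second, $L^{[p]}$ is admissible whenever $L$ is, with constants $\delta$ and $CK$. Indeed, on $\{x_i=0\}$ the coefficient of $\partial_i$ changes by $\delta_{pi}a_i$, and $a_i=A_{ii}>0$ there.

Now let $k\ge1$, and assume Theorem 1 for all lower orders. Let $Q_1$ be the intermediate cylinder of Step 2. The induction hypothesis gives $\|u\|_{X^{k-1}(Q_1)}\le CF$. In particular, $|u_p|$ and $|u_t|$ are at most $CF$ on $Q_1$. With $g=Pu$, we have
$$(\partial_t-L^{[p]})u_p=g_p+L_pu,\qquad\text{and}\qquad Pu_t=g_t\ \text{ if }k\ge2.$$
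Using (14), the right sides are bounded by $CF$ in $Y^{k-1}(Q_1)$ and $Y^{k-2}(Q_1)$ respectively.

In case (ii) the initial values are also controlled. On $B_R$ we have $\|u_p(0,\cdot)\|_{X^{k-1}}\le F$ and, for $k\ge2$,
$$\|u_t(0,\cdot)\|_{X^{k-2}}\le C\|Lu(0,\cdot)+g(0,\cdot)\|_{Y^k}\le CF.$$

Apply the induction hypothesis to $u_p$ and $u_t$ on the pair $Q\subset Q_1$. This yields
$$\|u\|_{X^k(Q)}\le\|u\|_{X(Q)}+\sum_p\|u_p\|_{X^{k-1}(Q)}+\|u_t\|_{X^{k-2}(Q)}\le CF,$$
where the $u_t$ term is absent if $k=1$. Theorem 1 is proved. ∎

## 5. Proof of Theorem 2

**Uniqueness and bounds.** Let $\psi=(1+|z|^2)^{1/2}$ and fix $C_0>|L\psi|_0$. Suppose $u$ is bounded and continuous, and locally in $X$ for $t>0$. Then, for $\varepsilon>0$,
$$Pu\le0\ \text{ and }\ u(0,\cdot)\le\varepsilon\psi\quad\Longrightarrow\quad u\le\varepsilon(\psi+C_0t). \tag{15}$$
Otherwise $v=u-\varepsilon(\psi+C_0t)$ attains a positive maximum at some $t>0$. There $Pv\ge0$ by Lemma 1(d), whereas $Pv<0$ by the choice of $C_0$.

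Apply (15) to $\pm u-|u(0,\cdot)|_0-t|Pu|_0$ and let $\varepsilon\to0$. This gives
$$|u|_0\le|u(0,\cdot)|_0+T|Pu|_0, \tag{16}$$
which proves uniqueness in (a) and (b).

Now take $r=1$ and $R=2$ in Theorem 1, and take the supremum over $z^0$. Pairs of points with $|z-z'|>1$ have $\rho$ bounded below, so the local norms control the global ones. Together with (16), this proves both estimates of Theorem 2 for every solution $u\in X^k$.

**Existence in (a).** By (14) we may subtract $f$ and assume $f=0$. By (3), the admissible operator
$$L_*=\sum_p\big(\mu_p\partial_p^2+\tfrac12\mu_p'\partial_p\big)$$
unfolds to the Laplacian. The operators $L^\lambda=(1-\lambda)L_*+\lambda L$, $0\le\lambda\le1$, are admissible with uniform constants. So the bounded maps
$$\partial_t-L^\lambda:\{u\in X^k:u(0,\cdot)=0\}\to Y^k$$
are uniformly bounded below. By the method of continuity, it suffices to prove that $\partial_t-L_*$ is onto.

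First let $g\in C_b^\infty$, meaning that $g$ and all its derivatives are bounded. Solve the heat equation on $\mathbb R^d$ with zero initial value and with the unfolding of $g$ as source. The solution $U$ lies in $C_b^\infty$ and is even in each $s_i$, so it is the unfolding of some $u$.

The operator $\partial_{x_i}=\chi'(s_i)^{-1}\partial_{s_i}$ preserves this class of even $C_b^\infty$ functions, because for $|s_i|\le2$
$$\frac{U_i}{\chi'(s_i)}=2\int_0^1U_{ii}(t,s_1,\dots,\tau s_i,\dots,s_d)\,d\tau .$$
Hence $u\in C_b^\infty\subset X^k$, and $(\partial_t-L_*)u=g$.

For general $g\in Y^k$, take a probability density $\phi\in C_c^\infty((0,T)\times(0,1)^d)$. For $0<\varepsilon<1$ put
$$g^\varepsilon(t,z)=\int g\big((1-\varepsilon)t+\varepsilon\tau,\ z+\varepsilon\xi\big)\,\phi(\tau,\xi)\,d\tau\,d\xi .$$
Then $g^\varepsilon\in C_b^\infty$ and $g^\varepsilon\to g$ uniformly. Also $\|g^\varepsilon\|_{Y^k}\le\|g\|_{Y^k}$, because the maps inside the integral do not increase $\rho$. The corresponding solutions are therefore bounded in $X^k$. By Arzelà–Ascoli, a subsequence converges to a solution in $X^k$ with source $g$.

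**Existence in (b).** Mollifying in the same way, choose $f^j\in C_b^\infty(S)$ with $|f^j|_0\le|f|_0$ and $f^j\to f$ locally uniformly. Let $u^j\in X^k$ be the solution with data $f^j$ and $g$.

Since $\psi\to\infty$ at infinity, for each $\varepsilon>0$ we have $|f^j-f^{j'}|\le\varepsilon\psi$ on $S$ for all large $j,j'$. By (15) and (16), the $u^j$ converge locally uniformly on $[0,T]\times S$ to a bounded continuous function $u$ with $u(0,\cdot)=f$.

The estimate in (b) holds for the $u^j$, uniformly in $j$. By Arzelà–Ascoli, it holds for $u$, and $Pu=g$ for $t>0$. By uniqueness, $u$ does not depend on $k$. This gives the smoothness assertion. ∎

## Appendix. Comparison with the formulation in [P]

**Spaces.** The distance $\rho$ is equivalent to the one in [P, §2.1]. That paper uses the weight $\min(\sqrt x,1)$ in place of $\omega$. The ratio of the two weights and its reciprocal are bounded and Lipschitz.

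It also sums Hölder norms over the cells cut out by the walls $\{x_i=1\}$. These walls divide a segment into at most $n+1$ pieces, and the endpoints of each piece are no farther apart in $\rho$ than those of the segment. So on our convex domains the norms are equivalent, uniformly in $z^0$.

**Coefficients.** The second-order part of the operator in [P] is
$$\sum x_ia_{ii}\partial_{x_i}^2+\sum x_ix_j\tilde a_{ij}\partial_{x_i}\partial_{x_j}+\sum x_ic_{il}\partial_{x_i}\partial_{y_l}+\sum d_{ll'}\partial_{y_l}\partial_{y_{l'}} .$$
Absorbing the factors $x_i/\mu_i$ into the coefficients and symmetrizing puts it in the form (1). Condition [P, (3.2)] then gives (H1), with the usual understanding that the coefficients are $C^k$ across the walls. Condition [P, (3.3)] is (H3).

**Ellipticity.** Up to a fixed factor in $\delta$, (H2) says that the principal symbol at $(\xi,\eta)\in\mathbb R^n\times\mathbb R^m$ is at least
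$$\delta\Big(\sum_i\min(x_i,1)\,\xi_i^2+|\eta|^2\Big). \tag{17}$$
Let $\mathcal Q$ be the quadratic form in [P, (3.1)] on the cell where $x_i\le1$ for $i\in I$ and $x_i\geq1$ otherwise. It is assumed there that $\mathcal Q(\xi,\eta)\ge\delta(|\xi|^2+|\eta|^2)$. Put $\tilde\xi_i=x_i\xi_i$ for $i\in I$, and $\tilde\xi_i=\xi_i$ otherwise. The principal symbol equals
$$\mathcal Q(\tilde\xi,\eta)+\sum_{i\in I}x_i(1-x_i)a_{ii}\xi_i^2 .$$
So [P, (3.1)] gives the bound (17) once $a_{ii}\ge\delta$ on $\{x_i\le1\}$. This follows from [P, (3.1)] itself in the normal form of [EM], where $\tilde a_{ii}=0$.

Positivity of $a_{ii}$ on the face is needed in [P] in order to apply [EM], and it cannot be omitted. For $n=1$ and $m=0$, the operator $x^2(1+x)^{-2}\partial_x^2$ satisfies the printed conditions with $a_{11}=0$. Take $k=0$, $z^0=0$ and $u=\phi(x/\varepsilon)$, with $0\ne\phi\in C_c^\infty(1,2)$. As $\varepsilon\to0$, the left side of Theorem 1(i) is at least $c\varepsilon^{-1}$, while the right side is $O(\varepsilon^{-\alpha/2})$.
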